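\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\step}[1]{\par\medskip\fbox{\textit{#1}}\par\nopagebreak\medskip}

\title{The range of Koszul duality for free dg-Lie algebroids}
\author{Claude}
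\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Grivaux identifies the enveloping and jet algebras of a free dg-Lie algebroid generated in positive degrees with the Ext and Tor algebras of a square zero extension. We determine all perfect anchored modules on a smooth affine scheme, over any field, for which this duality holds. The answer depends on the anchor and is decided by a constraint algorithm. The same criterion applies on derived schemes to modules in nonnegative degrees, and on singular schemes to the duality with coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\kk$ be a field, let $A$ be a commutative dg-algebra over $\kk$ in nonpositive degrees, and let $V$ be a perfect $A$-module with an anchor $\rho\colon V\to\mathbb{T}_A$. These data generate a free dg-Lie algebroid \cite{Kap}, with enveloping algebra $U$ and jet algebra $J$. They also define a square zero extension $B=\mathcal{A}_{V,\rho}$ of $A$ by $V^*[-1]$. Koszul duality is the assertion that the natural multiplicative morphisms
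\begin{equation}\label{duality}
U\longrightarrow \RHom_B(A,A)\qquad\text{and}\qquad A\Lt_BA\longrightarrow J
\end{equation}
are quasi-isomorphisms. When it holds, it computes the derived self-intersection of $\Spec A$ in $\Spec B$.
\par\smallskip
The motivating case is the first formal neighborhood of a smooth subscheme, where $V$ is the normal bundle placed in degree one. This self-intersection was computed in \cite{AC} when the normal bundle extends to the first order, and in \cite{G1} in general. The Lie algebroid of the whole formal neighborhood was constructed in \cite{CCT}. Grivaux then proved the duality \eqref{duality} in characteristic zero for $V$ in positive degrees\footnote{We always measure the degrees of $V$ on its fibres. The first morphism also needs $A$ to be cohomologically bounded: for $V=A[-1]$ and $\rho=0$, it maps $\bigoplus_n A[-n]$ to $\prod_n A[-n]$.} \cite[Theorem 5.4]{G2}.
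\par\smallskip
Similar positivity conditions, which make $\HH^0(B)\to\HH^0(A)$ surjective, occur in the Koszul duality theorems of Nuiten \cite{Nui} and, in all characteristics, of Brantner, Magidson and Nuiten \cite{BMN}. Dualities without positivity are available for other objects, namely ind-coherent sheaves on formal moduli problems \cite[Chapter 8]{GR} or coderived categories \cite{Pos}. For the algebra $B$ itself, Barkan \cite{Bar} embeds $B$-modules into $A$-modules with a trivialized obstruction class, and he obtains an equivalence on connective modules when the extension is connective. As far as we know, the pairs $(V,\rho)$ for which \eqref{duality} holds have not been determined.
\par\smallskip
If $A=\kk$, the duality compares a sum of tensor powers with their product, so it holds exactly when $V$ lies in positive degrees or in negative degrees. In general the degrees do not decide the question. Take $A=\kk[x]$, and let $V$ be the complex $A\xrightarrow{x}A$ in degrees $0$ and $1$. The duality fails for the zero anchor. It holds for the anchor $d/dx$, and $B$ is then the cusp $\kk[x^2,x^3]$.
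\par\smallskip
The purpose of this paper is to give a necessary and sufficient condition, over any field. Suppose that $R=\HH^0(A)$ is of finite type. The anchor induces a derivation $D\colon R\to\HH^0(V^*)$. We say that $D$ is \textit{pinching} if it is surjective and $R$ is a finite module over its kernel. For $V$ in positive degrees the target of $D$ is zero, so the condition is automatic. Our results are the following.
\begin{enumerate}
\item[--] If $\HH^*(A)=R$ is regular, either morphism in \eqref{duality} is a quasi-isomorphism if and only if \textit{$D$ is pinching and no fibre of $V$ has cohomology both in a negative and in a nonnegative degree}. If $R$ is singular, this condition is necessary and sufficient for the duality with bounded coefficients (Theorem \ref{all}).
\item[--] If $\HH^*(A)$ is a finite $R$-module and $V$ lies in nonnegative degrees, either morphism is a quasi-isomorphism if and only if $D$ is pinching (Theorem \ref{nonneg}). The extension theorem \cite[Theorem 5.2]{G2} also holds in this range, for bounded above modules.
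\item[--] The pinching condition is decided by a scheme-theoretic version of the constraint algorithm for implicit differential equations \cite{GNH}, \cite{RR}. For $V$ in nonnegative degrees, the final constraint scheme is the locus where the duality fails (Corollary \ref{locus}).
\end{enumerate}
\par\smallskip
The sufficiency in negative degrees is a classical convergence argument. In the pinching case it is in the spirit of the theory of nil-isomorphisms of \cite{GR}, although our proof is direct. Most of the work goes into the necessity. We leave two questions open. For singular $R$, we do not know whether the duality without coefficients already excludes fibres of mixed sign. For derived $A$, negative degrees are not sufficient (\S\ref{derivedex}), and we have no criterion in that case.

\section{Recollections}
\subsection{Anchored modules}
The field $\kk$ is arbitrary, and $A$ is a graded commutative dg-algebra over $\kk$ with $A^i=0$ for $i>0$. We do not assume that $A$ is cofibrant. Modules are dg-modules, and the decorations in $\DD^-$, $\DD^+$, $\DD^b$, $\DD^{\leq h}$, $\DD^{\geq h}$ refer to cohomological degrees. We write $Y^\vee=\Hom_\kk(Y,\kk)$. As in \cite{G2}, a perfect module is a direct summand of a finite iterated extension of shifts of $A$.
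\par\medskip
We fix a perfect module $V$ and a morphism $\rho$ from $V$ to the module $\mathbb{T}_A$ of graded derivations of $A$. Let $W=V^*$, and let $\delta\colon A\to W$ be the derivation transpose to $\rho$. The algebra $B$ is $A\oplus W[-1]$, with the square zero product and the differential $(a,w)\mapsto(da,\delta a-dw)$. We put
\[
R=\HH^0(A),\qquad E=\HH^0(W),\qquad D=\HH^0(\delta)\colon R\to E.
\]
Then $\HH^{i+1}(B)\simeq\HH^i(W)$ for $i\geq1$, and there is an exact sequence
\begin{equation}\label{les}
\HH^0(B)\to R\xrightarrow{D}E\to\HH^1(B)\to0.
\end{equation}

A \textit{point} $x$ is a maximal ideal of $R$. Its residue field is $\kappa(x)$, and $V(x)=\kappa(x)\otimes_AV$ is the fibre of $V$. We call $V$ \textit{nonnegative} (resp. \textit{negative}) if all its fibres have cohomology in nonnegative (resp. negative) degrees. We will often use the K\"unneth formula
\begin{equation}\label{kunneth}
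\HH^{h+h'}(Y\Lt_AY')\simeq\HH^h(Y)\otimes_R\HH^{h'}(Y')
\end{equation}
for $Y\in\DD^{\leq h}(A)$ and $Y'\in\DD^{\leq h'}(A)$. With Nakayama's lemma, it shows that $V$ is nonnegative if and only if $W\in\DD^{\leq0}(A)$. In that case $W\otimes_A-$ preserves $\DD^{\leq h}(A)$, and $-\otimes_AV=\Hom_A(W,-)$ preserves $\DD^{\geq h}(A)$.

\subsection{The enveloping algebra}
Let $U$ be the dg-algebra generated by the algebra $A$ and the left $A$-module $V$, subject to the relations
\[
va-(-1)^{|v||a|}av=\rho(v)(a).
\]
It is the enveloping algebra of the free dg-Lie algebroid on $(V,\rho)$ by \cite[Theorem 4.1]{G2}. In positive characteristic we take this presentation as the definition. The algebra $U$ acts on $A$ through $\rho$. It is filtered by the number of factors in $V$, and we denote this filtration by $\FF^nU$. The next lemma is essentially part of \textit{loc. cit.}

\begin{lemma}\label{pbw}
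The map $\mathrm{T}_AV\to\mathrm{Gr}\,U$ is an isomorphism, and multiplication gives isomorphisms of left $A$-modules
\[
A\oplus(\FF^{n-1}U\otimes_AV)\simeq\FF^nU,\qquad A\oplus(U\otimes_AV)\simeq U.
\]
\end{lemma}

\begin{proof}
We can forget the differentials. If $V$ has a basis $(e_i)$, then $U$ is the smash product of $A$ with the free algebra $\kk\langle e_i\rangle$ acting by the derivations $\rho(e_i)$, so the words form a left $A$-basis. In general $V$ is a summand of a free module $V\oplus V'$. We extend $\rho$ by zero on $V'$, and $\mathrm{T}_AV\to\mathrm{Gr}\,U$ becomes a retract of an isomorphism. The other assertions are checked on graded pieces.
\end{proof}

In particular $U$ is h-projective as a left $A$-module. The lemma also holds for a semi-free anchored module $V'$ of infinite rank. Hence a semi-free resolution $V'\to V$ induces a quasi-isomorphism of enveloping algebras.
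\par\medskip
For an $A$-module $M$ we have a right $U$-module $M\otimes_AU$ and a left $U$-module $J(M)=\Hom_A(U,M)$. The jet algebra is $J=J(A)$. The graded pieces of these modules are $M\otimes_AV^{\otimes n}$ and $W^{\otimes n}\otimes_AM$. So, if $V$ is nonnegative,
\begin{equation}\label{bounds}
M\in\DD^{\geq h}\Rightarrow M\otimes_AU\in\DD^{\geq h},\qquad
M\in\DD^{\leq h}\Rightarrow J(M)\in\DD^{\leq h+1}.
\end{equation}

\subsection{The comparison morphisms}
We construct the morphisms \eqref{duality} in all degrees and with coefficients. The formalism is that of torsion and complete modules of Dwyer and Greenlees \cite{DG}.
\par\medskip
A left $U$-module is an $A$-module $Q$ with a $(V,\rho)$-connection, that is, a chain map $\nabla\colon Q\to W\otimes_AQ$ such that $\nabla(aq)=\delta a\otimes q+a\nabla q$. Let
\[
\CC(Q)=Q\oplus(W\otimes_AQ)[-1]
\]
be the cocone of $\nabla$. The Leibniz rule makes it a module over $\CC(A)=B$. We have $\CC(Q)=\CC(U)\otimes_UQ$, and the $(B,U)$-bimodule $\CC(U)$ is perfect over $U$. Its dual
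\[
P=\Hom_{U^{\mathrm{op}}}(\CC(U),U)
\]
is therefore a $(U,B)$-bimodule, perfect over $U$, and $\CC(Q)=\Hom_U(P,Q)$.

\begin{lemma}\label{bimodule}
There are a morphism $\pi\colon P\to A$ of left $U$-modules and a morphism $\iota\colon A\to P$ of $(A,B)$-bimodules which are homotopy equivalences of left $A$-modules. The map $B\to\Hom_U(P,P)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The transpose of $\nabla\colon U\to W\otimes_AU$ is the multiplication $U\otimes_AV\to U$, and $P$ is its cone. The element $1\in U$ corresponds to the projection $p\colon\CC(U)\to U$. By Lemma \ref{pbw}, the multiplication is split injective over $A$ with cokernel $A$. This defines $\pi$, and $\iota(a)=ap$ is a homotopy inverse. The map $\iota$ is $B$-linear because $pb=\bar bp$, where $\bar b$ is the image in $A$ of $b\in B$. Finally, the composition
\[
B\to\Hom_U(P,P)\xrightarrow{\ \pi\ }\Hom_U(P,A)=B
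\]
is $B$-linear and maps $1$ to $1$.
\end{proof}

The functor $\Phi=P\Lt_B-\colon\DD(B)\to\DD(U)$ is left adjoint to $\CC$. On underlying $A$-modules it is the derived pullback $A\Lt_B-$. A left $U$-module is \textit{torsion} if it belongs to the localizing subcategory of $\DD(U)$ generated by $A$. A right $U$-module $Y$ is \textit{complete} if $\RHom_U(Z,Y)=0$ whenever $Z\Lt_UA=0$.

\begin{lemma}\label{morita}
\begin{enumerate}
\item[(i)] The functor $\Phi$ is fully faithful. The cone of the counit $\Phi\CC(Q)\to Q$ is killed by $\CC$, and it vanishes if and only if $Q$ is torsion.
\item[(ii)] The cone of the unit $Y\to\RHom_B(P,Y\otimes_UP)$ is killed by $-\otimes_UP$, and it vanishes if and only if $Y$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The unit $\mathrm{id}\to\CC\Phi$ is invertible on $B$. It is invertible everywhere because both functors preserve sums. The assertions follow, since $\Phi(B)\simeq A$.
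\par\smallskip
(ii) As $P$ is perfect over $U$, we have
\[
\RHom_B(P,-)\otimes_UP\simeq\RHom_B(\Hom_U(P,P),-)\simeq\mathrm{id}.
\]
So the counit is invertible, and the cone $Z$ of the unit satisfies $Z\otimes_UP\simeq0$. The target of the unit is complete by adjunction. If $Y$ is complete, then so is $Z$, and $\RHom_U(Z,Z)=0$.
\end{proof}

For an $A$-module $M$, the map $\iota$ identifies the $B$-modules $M\otimes_AP$ and $\CC(J(M))=\Hom_A(P,M)$ with $M$. The second identification is the projection onto $J(M)$ followed by evaluation at $1$. The unit at $M\otimes_AU$ and the counit at $J(M)$ thus become morphisms
\[
\alpha_M\colon M\otimes_AU\to\RHom_B(A,M),\qquad
\beta_M\colon A\Lt_BM\to J(M).
\]
The morphisms \eqref{duality} are $\alpha_A$ and $\beta_A$, and both are multiplicative. The first is the action of $U$ on the $B$-module $P\simeq A$. The second is induced by the morphisms of commutative $B$-algebras $A\to J$ and $\CC(J)\to J$, together with the quasi-isomorphism $\CC(J)\to A$.

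\section{The constraint algorithm}
In this section $R$ is an ordinary commutative $\kk$-algebra, and $D\colon R\to E$ is any $\kk$-derivation with values in an ordinary $R$-module.

\subsection{Pinching derivations}
If $\fa$ is an ideal, then $\fa E+D\fa$ is a submodule of $E$, and $D$ induces a derivation
\[
D_\fa\colon R/\fa\to E_\fa=E/(\fa E+D\fa).
\]

\begin{definition}
The \textit{constraint ideals} of $D$ are defined by $\fa_0=0$ and $\fa_{n+1}=\Ann_R(E_{\fa_n})$. The derivation $D$ is \textit{pinching} if $\fa_n=R$ for some $n$.
\end{definition}

Proposition \ref{pinch} will show that this agrees with the terminology of the introduction. The linear scheme $\Spec\mathrm{Sym}\,E$ maps to the tangent scheme of $\Spec R$, and so defines an implicit differential equation. At each step we keep the vectors tangent to the current constraint scheme, and we pass to their scheme-theoretic support. Compare \cite{GNH} and \cite{RR}.
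\par\medskip
The sequence $(\fa_n)$ is increasing, and the constraint ideals of $D_{\fa_1}$ are the ideals $\fa_{n+1}/\fa_1$. If $E$ is finitely generated, the $\fa_n$ commute with localization and with extension of $\kk$. If $R$ is noetherian, they stabilize at an ideal $\fa_\infty$, and $E_{\fa_\infty}$ is a faithful $R/\fa_\infty$-module.

\subsection{Connections}
By a \textit{$D$-connection} we mean an additive map $\nabla\colon M\to M'$ between $R$-modules, together with an $R$-linear surjection $E\otimes_RM\to M'$, written $e\otimes m\mapsto e\cdot m$, such that
\[
\nabla(rm)=Dr\cdot m+r\nabla m.
\]

\begin{lemma}\label{solve}
If $D$ is pinching, every $D$-connection $\nabla\colon M\to M'$ is surjective, and its kernel generates the $R$-module $M$. Moreover, $R$ is integral over $\ker D$.
\end{lemma}

\begin{proof}
We argue by induction on the least $n$ such that $\fa_n=R$. If $n=0$, then $R=0$. Otherwise, put $\fa=\fa_1$. This ideal kills $E$ and $M'$, so $\nabla(am)=Da\cdot m$ for $a\in\fa$. Hence
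\[
\nabla(\fa M)=D\fa\cdot M\qquad\text{and}\qquad\nabla(\fa^2M)=0.
\]
The induction hypothesis applies to the $D_\fa$-connection
\[
\overline\nabla\colon M/\fa M\to M'/(D\fa\cdot M).
\]
The first equality then shows that $\nabla$ is surjective and that $\ker\nabla$ maps onto $\ker\overline\nabla$. If $M_0$ is the submodule generated by $\ker\nabla$, we get $M=M_0+\fa M$. Therefore $M=M_0+\fa^2M=M_0$.
\par\medskip
For $\nabla=D$, we have just seen that $\ker D$ maps onto $\ker D_\fa$. By induction, for each $r\in R$ there is a monic polynomial $f$ over $\ker D$ with $f(r)\in\fa$. Then $f(r)^2\in\fa^2\subset\ker D$, so $r$ is integral over $\ker D$.
\end{proof}

\subsection{A local criterion}
The next lemma is close to Towers' theorem that finite dimensional Zinbiel algebras are nilpotent \cite{Tow}. Indeed, when $D$ is bijective on the maximal ideal of a local algebra, $D^{-1}(a\,Db)$ is a Zinbiel product on this ideal.

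\begin{lemma}\label{artin}
Assume that $\kk$ is algebraically closed, that $R$ is finite dimensional and nonzero, and that $D$ is surjective. Then $E$ is not faithful, and $D$ is pinching.
\end{lemma}

\begin{proof}
Since $D$ kills idempotents, it is a product of derivations of the local factors of $R$. For the first assertion we can thus assume that $R$ is local, with maximal ideal $\fm$, and that $E\neq0$. Then $E=D\fm$. Choose $b\in\fm^i$ such that $Db$ is a nonzero element of the socle of $E$, with $i\geq1$ as large as possible. For $a\in\fm$ we have $D(ab)=b\,Da$, so $bE=D(b\fm)$. If this submodule were nonzero, it would meet the socle, contrary to the choice of $i$. Hence $bE=0$, and $b\neq0$.
\par\medskip
The first assertion, applied to the surjective derivation $D_{\fa_\infty}$, shows that $R/\fa_\infty=0$.
\end{proof}

\begin{proposition}\label{pinch}
Assume that $R$ is of finite type over $\kk$ and that $E$ is finitely generated. The following conditions are equivalent:
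\begin{enumerate}
\item[(i)] $D$ is pinching.
\item[(ii)] $D$ is surjective and $R$ is finite over $\ker D$.
\end{enumerate}
If $\kk$ is algebraically closed, they are also equivalent to:
\begin{enumerate}
\item[(iii)] For every maximal ideal $\fm$, there is an $\fm$-primary ideal $\fq$ such that $D\fq\subset\fq E$ and $E=DR+\fq E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{solve} gives (i) $\Rightarrow$ (ii). Condition (ii) is preserved by extension of $\kk$, and (i) can be checked after such an extension. So we assume that $\kk$ is algebraically closed.
\par\medskip
(ii) $\Rightarrow$ (iii) Put $\mathfrak n=\fm\cap\ker D$. Then $R/\mathfrak nR$ is finite dimensional, and $D$ induces a surjective derivation $R/\mathfrak nR\to E/\mathfrak nE$. We take for $R/\fq$ the local factor of $R/\mathfrak nR$ at $\fm$.
\par\medskip
(iii) $\Rightarrow$ (i) Condition (iii) is inherited by $D_{\fa_\infty}$. It is therefore enough to reach a contradiction when $R\neq0$ and $E$ is faithful. Choose $\fm$ and $\fq$, and replace $R$ and $E$ by their $\fm$-adic completions. The derivation extends by continuity, and $E$ remains faithful.
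\par\medskip
The derivation $D_\fq\colon R/\fq\to E/\fq E$ is surjective, so it is pinching by Lemma \ref{artin}. For every $j\geq0$, $D$ induces a $D_\fq$-connection
\[
\fq^j/\fq^{j+1}\to\fq^jE/\fq^{j+1}E.
\]
These maps are surjective by Lemma \ref{solve}. By completeness, $D(\fq^j)=\fq^jE$ for all $j\geq0$. The same lemma shows that $\fq/\fq^2$ is generated by the classes of elements $g$ such that $Dg\in\fq^2E=D(\fq^2)$. After correcting them by elements of $\fq^2$, we get generators $g_1,\dots,g_s$ of $\fq$ with $Dg_i=0$.
\par\medskip
The ring $R$ is finite over its closed subalgebra $\kk[[g_1,\dots,g_s]]$, on which $D$ vanishes. By Cohen's structure theorem, this subalgebra is finite over a formal power series subring $S$. Let $K$ be an algebraic closure of the fraction field of $S$. Then $R\otimes_SK$ is a nonzero finite dimensional $K$-algebra, and $D\otimes_SK$ is a surjective $K$-derivation. Since $K$ is flat over $S$, the module $E\otimes_SK$ is faithful. This contradicts Lemma \ref{artin}.
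\end{proof}

\section{Koszul duality beyond positive degrees}
\subsection{Nonnegative degrees}
The following theorem needs no finiteness assumption on $A$. If $V$ lies in positive degrees, then $E=0$ and its hypotheses hold.

\begin{theorem}\label{sufficient}
Assume that $V$ is nonnegative and that $D$ is pinching. Then:
\begin{enumerate}
\item[(a)] $\Phi$ induces an equivalence $\DD^-(B)\simeq\DD^-(U)$.
\item[(b)] $\beta_M$ is an isomorphism for all $M$ in $\DD^-(A)$.
\item[(c)] $\alpha_M$ is an isomorphism for all $M$ in $\DD^+(A)$.
\item[(d)] An object of $\DD^-(A)$ is of the form $A\Lt_BZ$ if and only if it has a derived $(V,\rho)$-connection in the sense of \cite[Definition 3.5]{G2}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{solve} and \eqref{les}, $B$ has no cohomology in positive degrees.
\step{If $Z\in\DD^-(U)$ and $\CC(Z)\simeq0$, then $Z\simeq0$}
Otherwise, let $h$ be the top degree of $\HH^*(Z)$. By \eqref{kunneth}, the connection of $Z$ induces a $D$-connection $\HH^h(Z)\to E\otimes_R\HH^h(Z)$. It is injective because $\CC(Z)\simeq0$. Its kernel generates $\HH^h(Z)$ by Lemma \ref{solve}, which is a contradiction.
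\step{Proof of the four assertions}
(a) Both $\Phi$ and $\CC$ preserve bounded above modules. For $Q\in\DD^-(U)$, the cone of the counit is thus bounded above and killed by $\CC$. It vanishes by the first step.
\par\smallskip
(b) By \eqref{bounds}, we can apply (a) to $J(M)$.
\par\smallskip
(c) The source of $\alpha_M$ is bounded below by \eqref{bounds}. So is its target, since $A$ and $B$ have no positive cohomology. If $Z$ is the cone of $\alpha_M$, the left $U$-module $Z^\vee$ is bounded above, and $\CC(Z^\vee)=(Z\otimes_UP)^\vee\simeq0$ by Lemma \ref{morita}. Hence $Z\simeq0$.
\par\smallskip
(d) A derived connection on $M$ is a section in $\DD(A)$ of a natural surjection $\Sigma_V^*\otimes_AM\to M$, whose strict sections are the $(V,\rho)$-connections. If $M$ is semi-free, homotopies lift along this surjection, so a section in $\DD(A)$ can be made strict. The objects that have a derived connection are therefore those underlying a $U$-module, and (a) applies.
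\end{proof}

\subsection{Negative degrees}

\begin{proposition}\label{negative}
Assume that $\HH^*(A)=R$ and that $V$ is negative. Then $\alpha_M$ and $\beta_M$ are isomorphisms for all $M$ in $\DD^b(A)$.
\end{proposition}

\begin{proof}
Since $V\in\DD^{\leq-1}(A)$, it has a semi-free resolution $V'$ generated in negative degrees. The anchor of $V'$ maps $A$ into $A^{<0}$. If $U'$ is the enveloping algebra attached to $V'$ and $L=R\otimes_AV'$, we get quasi-isomorphisms
\[
U\longleftarrow U'\longrightarrow T=\mathrm{T}_RL.
\]
They are compatible with $A\to R$ and with the actions on $A$ and $R$. By Lemma \ref{morita}, it suffices to prove that $\Hom_R(T,M)$ is torsion and that $M\otimes_RT$ is complete, when $M$ is a bounded complex of $R$-modules.
\par\medskip
A $T$-module $Y$ obtained by restriction along the augmentation $T\to R$ is torsion. It is also complete, because $\RHom_T(Z,Y)=\RHom_R(Z\Lt_TR,Y)$. For degree reasons,
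\[
\Hom_R(T,M)=\bigoplus_n\Hom_R(L^{\otimes n},M),\qquad M\otimes_RT=\prod_nM\otimes_RL^{\otimes n}.
\]
The first module is an increasing union of finite extensions of such modules $Y$. The second is the limit of a surjective tower of such extensions.
\end{proof}

The next lemma will allow us to treat separately the loci where $V$ is negative and nonnegative.

\begin{lemma}\label{localize}
Let $f\in A^0$ be the image of a cocycle of $B$, and let $M$ be an $A_f$-module. Then $\alpha_M$ and $\beta_M$ identify with the comparison morphisms of the localized anchored module $V_f$.
\end{lemma}

\begin{proof}
Let $U_f$, $B_f$ and $P_f$ be the objects attached to $V_f$. Lemma \ref{pbw} gives $U_f=A_f\otimes_AU$, so $M\otimes_AU$ and $J(M)$ are unchanged. A cocycle $\tilde f$ lifting $f$ differs from $f$ by an element of square zero, so $B_f=B[\tilde f^{-1}]$. Hence $A\Lt_BB_f\simeq A_f$, and $A\Lt_BM$ and $\RHom_B(A,M)$ are unchanged too. These identifications are induced by the bimodule map $P\to P_f=U_f\otimes_UP$, so they respect the units and counits.
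\end{proof}

\section{Fibres of the enveloping algebra}
From now on we assume that $A$ is \textit{of finite type}: $R$ is a finitely generated $\kk$-algebra, and every $\HH^i(A)$ is a finitely generated $R$-module. For a point $x$, we consider the right $U$-module
\[
N_x=\kappa(x)\otimes_AU.
\]

\subsection{Duality forces finiteness}
We let $A$ act on the sources and targets of $\alpha_A$ and $\beta_A$ through the coefficient module. We say that $\alpha_A$ (resp. $\beta_A$) \textit{holds abstractly} if its source and target are isomorphic in $\DD(A)$, by any isomorphism.

\begin{lemma}\label{finite}
Let $x$ be a point, and put $\kappa=\kappa(x)$.
\begin{enumerate}
\item[(i)] If the source and target of $\alpha_\kappa$, or those of $\beta_\kappa$, have isomorphic cohomology, then every $\HH^i(N_x)$ is finite dimensional.
\item[(ii)] The same conclusion holds if $\HH^*(A)=R$ is regular and $\alpha_A$ or $\beta_A$ holds abstractly.
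\item[(iii)] Let $V$ be nonnegative. If $\beta_A$ holds abstractly, or if $\HH^*(A)$ is bounded and $\alpha_A$ holds abstractly, then $\HH^0(N_x)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the fact that a dual vector space of countable dimension is finite dimensional.
\par\smallskip
(i) The cohomology of $N_x$ has countable dimension by Lemma \ref{pbw}. So does that of $A\Lt_B\kappa$, by the bar construction. Moreover,
\[
\RHom_B(A,\kappa)=\Hom_\kappa(A\Lt_B\kappa,\kappa),\qquad J(\kappa)=\Hom_\kappa(N_x,\kappa).
\]
Under either hypothesis, one of these two cohomologies is the graded dual of the other. Both are then finite dimensional in each degree.
\par\smallskip
(ii) Here $\kappa$ is compact in $\DD(A)$. We tensor the given isomorphism with $\kappa$ and apply (i).
\par\smallskip
(iii) For every $j$ there is a morphism from a perfect module to $\kappa$ with cone in $\DD^{\leq-j}(A)$. By \eqref{bounds}, it follows that $J\Lt_A\kappa\to J(\kappa)$ is an isomorphism. If $\beta_A$ holds abstractly, we get $A\Lt_B\kappa\simeq J(\kappa)$, and (i) applies.
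\par\smallskip
In the other case, let $K$ be the Koszul complex over $A$ on lifts of generators of $x$. Its cohomology is nonzero, finite dimensional and supported at $x$. Since $K$ is perfect and $K\simeq K^{\vee\vee}$, we have
\[
K\otimes_AU\simeq\RHom_B(A,K)\simeq(A\Lt_BK^\vee)^\vee.
\]
Each $\HH^i(K\otimes_AU)$ has countable dimension, so it is finite dimensional. Let $b$ be the lowest degree of $\HH^*(K)$. An embedding of $\kappa$ in $\HH^b(K)$ gives a morphism $\kappa[-b]\to K$ with cone in $\DD^{\geq b}(A)$. By \eqref{bounds}, $\HH^0(N_x)$ embeds in $\HH^b(K\otimes_AU)$.
\end{proof}

\subsection{Local structure}
In this subsection $\kk$ is algebraically closed and the point $x$ is fixed. We localize $A$ at the corresponding maximal ideal of $A^0$, and we replace $V$ by a minimal semi-free resolution. This changes neither the cohomology of $N=N_x$ nor the localization of $D$ at $x$. Let $\fm$ be the kernel of $A\to\kk$. The situation is now as follows:
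\begin{enumerate}
\item[--] $R$ is a noetherian local ring.
\item[--] $V$ has a homogeneous basis $e_1,\dots,e_r$ with $|e_1|\leq\dots\leq|e_r|$ and $de_i\in\fm V$. The degrees of the $e_i$ are those of $\HH^*(V(x))$.
\item[--] $N=U/\fm U$ has as a basis the words in the $e_i$. For the filtration by length, $\mathrm{Gr}\,N$ is the free algebra $\kk\langle e_1,\dots,e_r\rangle$.
\end{enumerate}

\begin{proposition}\label{cyclic}
Assume that all $|e_i|$ are nonnegative and that $\HH^0(N)$ is finite dimensional. Then condition \textup{(iii)} of Proposition \ref{pinch} holds at $x$.
\end{proposition}

\begin{proof}
The complex $N$ lies in nonnegative degrees. So $H=\HH^0(N)$ is a subspace of $N^0$, and it is an $R$-module of finite length under right multiplication.
\step{The socle of $H$ is $\kk\cdot1$}
Let $n$ be a nonzero element of the socle. We have $nA^{<0}=0$ for degree reasons, so $n\fm=0$. The chain map $U\to N$ given by $u\mapsto nu$ therefore factors through an endomorphism $\lambda$ of $N$. The elements $\lambda^j(1)$ belong to $H$. Their leading terms are the powers of the leading term of $n$, because a free algebra has no zero divisors. As $H$ is finite dimensional, $n$ has length zero.
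\step{Construction of $\fq$}
The left $U$-module $J(\kk)=N^\vee$ lies in nonpositive degrees, and evaluation at $1$ gives a quasi-isomorphism $\CC(J(\kk))\to\kk$. Using \eqref{kunneth}, we obtain an exact sequence
\[
\kk\to H^\vee\xrightarrow{\ \nabla\ }E\otimes_RH^\vee\to0,
\]
in which the image $\eta$ of $1\in\kk$ satisfies $\eta(1)=1$. By the first step, $\eta$ generates $H^\vee$. Hence $H^\vee\simeq R/\fq$ for a proper ideal $\fq$ of finite colength, and $\nabla(a\eta)=Da\otimes\eta$ for all $a\in R$. Taking $a\in\fq$ gives $D\fq\subset\fq E$. The surjectivity of $\nabla$ gives $E=DR+\fq E$.
\end{proof}

\begin{proposition}\label{signs}
Assume that every $\HH^i(N)$ is finite dimensional. If $|e_1|<0$, then $|e_r|<0$.
\end{proposition}

\begin{proof}
Put $m=-|e_1|$.
\step{The cohomology of $N$ is bounded above}
Since $\rho(e_1)(A)\subset A^{<0}\subset\fm$, left multiplication by $e_1$ preserves $\fm U$. Since $de_1\in\fm V$, it induces an operator $\lambda$ of degree $-m$ on $\HH^*(N)$.
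\par\medskip
Let $\kk\langle t\rangle$ be the free algebra on a closed generator of degree $-m$. We define a morphism of graded algebras $\varphi\colon U\to U\otimes_\kk\kk\langle t\rangle$ by
\[
\varphi(a)=a\otimes1,\qquad\varphi(e_1)=e_1\otimes1+1\otimes t,\qquad\varphi(e_i)=e_i\otimes1\quad(i>1).
\]
The relations are respected because $1\otimes t$ graded commutes with $A\otimes1$. Each $de_i$ involves only basis vectors of degree greater than $|e_i|$, so it does not involve $e_1$. Thus $\varphi$ is a chain map. It is left $A$-linear, and so induces
\[
\varphi\colon\HH^*(N)\to\HH^*(N)\otimes_\kk\kk\langle t\rangle.
\]
For a nonzero homogeneous class $z$, write $\varphi(z)=\sum_jz_j\otimes t^j$. We have $z_0=z$. Let $\nu(z)$ be the largest $j$ such that $z_j\neq0$. The formula
\[
\varphi(\lambda z)=\sum_j\bigl(\lambda z_j\otimes t^j\pm z_j\otimes t^{j+1}\bigr)
\]
shows that $\lambda z\neq0$ and $\nu(\lambda z)=\nu(z)+1$.
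\par\medskip
The spaces $\HH^0(N),\dots,\HH^{m-1}(N)$ are finite dimensional, so $\nu$ is bounded on them by some integer $c$. If $z$ is a nonzero class of degree $i+mj$, with $0\leq i<m$ and $j\geq0$, then $j\leq\nu(\lambda^jz)\leq c$. This proves the claim.
\step{The degree $s=|e_r|$ is not positive}
Lemma \ref{pbw} gives a decomposition of complexes
\begin{equation}\label{split}
N\simeq\kk\oplus(N\otimes_AV).
\end{equation}
Let $h$ be the top degree of $\HH^*(N)$. By \eqref{kunneth}, $\HH^{h+s}(N)$ contains $\HH^h(N)\otimes_R\HH^s(V)$. Both factors are nonzero and finitely generated over the local ring $R$, so their product is nonzero. Hence $s\leq0$.
\step{The degree $s$ is not zero}
Suppose that $s=0$. Then $N$ lies in nonpositive degrees. Put $H=\HH^0(N)$ and $V_0=\HH^0(V)$, so that $H=\kk\oplus(H\otimes_RV_0)$ by \eqref{split}. Let $H_n$ be the image of $\HH^0(\FF^nN)$ in $H$, with $H_{-1}=0$. These are $R$-submodules. By Lemma \ref{pbw}, $H_n$ is the sum of $\kk$ and of the image of $H_{n-1}\otimes_RV_0$ in $H\otimes_RV_0$. If $n$ is the least integer such that $H_n=H$, we get
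\[
(H/H_{n-1})\otimes_RV_0=0.
\]
Both factors are again nonzero and finitely generated, which is a contradiction.
\end{proof}

\section{The range of the duality}
\subsection{Derived schemes}

\begin{theorem}\label{nonneg}
Let $A$ be of finite type and let $V$ be nonnegative. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] The morphism $A\Lt_BA\to J$ is a quasi-isomorphism.
\item[(b)] Every object of $\DD^-(U)$ is in the essential image of $\Phi$.
\item[(c)] $D$ is pinching.
\item[(d)] $B$ has no positive cohomology, and $\HH^0(A)$ is finite over $\HH^0(B)$.
\end{enumerate}
If $\HH^*(A)$ is bounded, they are also equivalent to:
\begin{enumerate}
\item[(e)] The morphism $U\to\RHom_B(A,A)$ is a quasi-isomorphism.
\end{enumerate}
In \textup{(a)} and \textup{(e)}, it is enough that the two sides be abstractly isomorphic in $\DD(A)$.
\end{theorem}

\begin{proof}
The equivalence of (c) and (d) follows from \eqref{les} and Proposition \ref{pinch}. By Theorem \ref{sufficient}, (c) implies (b), and it implies (e) in the bounded case. Applying (b) to $J$ gives (a).
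\par\medskip
Assume that $\beta_A$ holds abstractly, or that $\HH^*(A)$ is bounded and $\alpha_A$ holds abstractly. By Lemma \ref{finite} (iii), $\HH^0(N_x)$ is finite dimensional for every $x$. This remains true over an algebraic closure $\overline\kk$, where the fibres are the complexes $\overline\kk\otimes_{\kappa(x)}N_x$. By Propositions \ref{cyclic} and \ref{pinch}, $D\otimes_\kk\overline\kk$ is pinching. Hence so is $D$.
\end{proof}

\subsection{Arbitrary degrees}

\begin{theorem}\label{all}
Assume that $\HH^*(A)=R$ is a finitely generated $\kk$-algebra, and let $(V,\rho)$ be any perfect anchored $A$-module. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\alpha_M\colon M\otimes_AU\to\RHom_B(A,M)$ is an isomorphism for all $M$ in $\DD^b(A)$.
\item[(b)] $\beta_M\colon A\Lt_BM\to J(M)$ is an isomorphism for all $M$ in $\DD^b(A)$.
\item[(c)] $\HH^i(N_x)$ is finite dimensional for all $i$ and all points $x$.
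\item[(d)] No fibre of $V$ has cohomology both in a negative and in a nonnegative degree, and $D$ is pinching.
\end{enumerate}
If $R$ is regular, it is enough to take $M=A$ in \textup{(a)} or in \textup{(b)}, and even to assume that the two sides are then abstractly isomorphic in $\DD(A)$.
\end{theorem}

\begin{proof}
By Lemma \ref{finite} (i) and (ii), each of (a), (b) and their weak forms in the regular case implies (c). Let $X^-$ (resp. $X^+$) be the closed subset of $\Spec R$ where the fibre of $V$ has cohomology in some negative (resp. nonnegative) degree. Outside $X^+$, the module $W$ locally has a model generated in positive degrees. Since $\HH^*(A)=R$, the module $E$ is supported in $X^+$.
\par\medskip
(c) $\Rightarrow$ (d) We can assume that $\kk$ is algebraically closed. Proposition \ref{signs} shows that $X^-\cap X^+=\varnothing$. Condition (iii) of Proposition \ref{pinch} holds at the points of $X^+$ by Proposition \ref{cyclic}. At the other points $E$ vanishes, and the condition holds with $\fq=\fm$. Hence $D$ is pinching.
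\par\medskip
(d) $\Rightarrow$ (a), (b) Let $I$ be the intersection of $\Ann E$ with the ideal of $X^+$. Its zero set is $X^+$, and $D(I^2)=0$. As $X^+$ and $X^-$ are disjoint, some element of $I^2$ is equal to $1$ on $X^-$. By \eqref{les} it comes from a cocycle of $B$, whose image in $A^0$ we call $g$.
\par\medskip
The module $V_g$ is negative. The module $V_{1-g}$ is nonnegative, and its derivation is pinching. Let $M\in\DD^b(A)$. By Lemma \ref{localize}, Proposition \ref{negative} and Theorem \ref{sufficient}, $\alpha$ and $\beta$ are isomorphisms on $M_g$, $M_{1-g}$ and $M_{g(1-g)}$. We conclude with the exact sequence
\[
0\to M\to M_g\oplus M_{1-g}\to M_{g(1-g)}\to0.\qedhere
\]
\end{proof}

\section{Geometric applications}
\subsection{The locus where the duality fails}
We call $X_\infty=\Spec R/\fa_\infty$ the \textit{final constraint scheme}. Its formation commutes with localization, so Theorem \ref{nonneg} has the following consequence.

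\begin{corollary}\label{locus}
Let $A$ be of finite type with bounded cohomology, let $V$ be nonnegative, and let $f\in A^0$. The duality \eqref{duality} holds for $(A_f,V_f)$ if and only if the open set $\Spec R_f$ does not meet $X_\infty$. In particular, the duality is a Zariski local property.
\end{corollary}

\subsection{Pinchings of the line and of the plane}
Let $A$ be a polynomial ring, let $h\in A$ be nonzero, and let $\theta$ be a vector field. We define
\[
V=A\partial\oplus Ae,\qquad|\partial|=0,\quad|e|=1,\quad d\partial=he,\quad\rho(\partial)=\theta,\quad\rho(e)=0.
\]
Then $W\simeq E=A/h$, and $D$ is $\theta$ modulo $h$. The fibres of $V$ have cohomology in degree zero along $h=0$.
\par\medskip
Take $A=\kk[x]$, $h=x^m$ with $m\geq1$, and $\theta=d/dx$. The derivation $D$ is surjective exactly when $m!$ is invertible in $\kk$. Its kernel is then the algebra $S=\kk+x^{m+1}\kk[x]$ of a monomial curve with normalization $A$, and $B\simeq S$. So the duality holds if and only if $m!$ is invertible. In that case it gives a presentation of the dg-algebra of derived endomorphisms of the normalization:
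\[
\RHom_S(A,A)\simeq\kk\langle x,\partial,e\rangle/(\partial x-x\partial-1,\ ex-xe),\qquad d\partial=x^me.
\]

Take now $A=\kk[x,y]$ and $h=y$.
\begin{enumerate}
\item[--] For $\theta=\partial_x+x\partial_y$, we find $\fa_1=(y)$, $\fa_2=(x,y)$ and $\fa_3=A$. The duality holds, although $\theta$ is tangent to the line $y=0$ at the origin.
\item[--] For $\theta=\partial_x$, the scheme $X_\infty$ is this line, and the duality fails. In characteristic zero $D$ is nevertheless surjective, so $B$ has no positive cohomology.
\end{enumerate}
\par\medskip
The nilpotents in the constraint schemes cannot be discarded. Let $\kk$ be of characteristic different from $2$, and put $A=\kk[x,y]$ and $\fm=(x,y)$. Let $W$ be a finite free resolution of $E=\Omega^1_{A/\fm^2}$ with $W^0=\Omega^1_A$, and let $\delta$ be the de Rham differential. The module $E$ has the basis $dx$, $dy$, $x\,dy=-y\,dx$, and it is faithful over $A/\fm^2$. Hence $X_\infty=\Spec A/\fm^2$, and the duality fails. If $\fa_1$ were replaced by its radical, the next constraint scheme would be empty.

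\subsection{Negative degrees on a derived scheme}\label{derivedex}
We show that the hypothesis $\HH^*(A)=R$ cannot be removed from Theorem \ref{all}. Let $A=\kk\oplus\kk x\oplus\kk\varepsilon$, with zero differential, $|x|=0$, $|\varepsilon|=-1$ and $(x,\varepsilon)^2=0$. Put
\[
V=Ae_1\oplus Ae_2,\qquad|e_i|=-i,\quad de_2=xe_1,\quad\rho(e_1)=\varepsilon\partial_x,\quad\rho(e_2)=0.
\]
Then $V$ is negative, so condition (c) of Theorem \ref{all} holds. We have $B=A\oplus Au_1\oplus Au_2$, with $|u_i|=i+1$, $dx=\pm\varepsilon u_1$ and $du_1=\pm xu_2$. The elements
\[
1,\quad\varepsilon,\quad xu_1,\quad u_2,\quad\varepsilon u_2
\]
span a subalgebra $B'$ with zero differential, and $B'\to B$ is a quasi-isomorphism. In particular $\HH^1(B)=0$, so $D$ is surjective and condition (d) holds as well.
\par\medskip
The line $\kk x$ is a direct summand of the $B'$-module $A$. The exterior algebra $\Lambda=\kk\oplus\kk\varepsilon$ is a retract of $B'$. Hence $\kk\Lt_\Lambda\kk$, which has cohomology in all even nonpositive degrees, is a summand of $A\Lt_BA$. Its dual is a summand of $\RHom_B(A,A)$. On the other hand, $U$ lies in nonpositive degrees and $J$ lies in degrees at least $-1$. So neither morphism in \eqref{duality} is a quasi-isomorphism.

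\end{document}
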